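\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of the Gressman--Urheim inequality]{A short proof of the Gressman--Urheim multilinear oscillatory inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp and stable decay estimate of Gressman and Urheim for multilinear oscillatory integrals over a hypersurface $\{\rho = 0\}$ with phase $\Phi$. The proof rests on the observation that the matrix in their nondegeneracy hypothesis is a mixed Hessian of $\epsilon \Phi(x) + (s+t)\rho(x)$, where $s$ and $t$ are two auxiliary variables. H\"{o}rmander's $T^*T$ argument and a geometric series then give the estimate. The input functions are never decomposed, and the constant depends on fewer derivatives than in the original theorem.
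\end{abstract}
\maketitle

\section{Formulation and Introduction}

Let $d \geq 2$, and consider nested cubes $B_0 := [-b_0,b_0]^{2d} \subset B_1 := (-b_1,b_1)^{2d}$. We are given smooth functions $\Phi, \rho : B_1 \to \R$, with $\nabla \rho \neq 0$, and a smooth amplitude $a$ supported in $B_0$. Writing $d\sigma$ for surface measure on $M := \{x \in B_1 : \rho(x) = 0\}$, we ask how quickly the form
\begin{equation}
I_\lambda(f_1,\ldots,f_{2d}) := \int_M e^{i \lambda \Phi(x)} a(x) \prod_{j=1}^{2d} f_j(x_j) \, d\sigma(x) \label{form}
\end{equation}
decays in the real parameter $\lambda$ when each $f_j$ lies in $L^2(\R)$.

Gressman and Urheim \cite{gu} introduced \eqref{form} as a variant of the multilinear oscillatory integrals of Christ, Li, Tao, and Thiele \cite{cltt} in which the projections, as well as the phase, may be perturbed. Under a condition related both to H\"{o}rmander's mixed Hessian \cite{hormander} and to the rotational curvature of Phong and Stein \cite{ps}, they obtained the decay rate $|\lambda|^{-(d-1)/2}$. They also showed that this rate is optimal and gave examples in every dimension. Their proof expands each $f_j$ in a specially constructed system of wave packets, estimates the resulting kernel by integration by parts along $M$, separates several frequency regions, and ends with a change of variables and interpolation. Bilinear forms of the same kind are studied in Urheim's thesis \cite{urheim}. Our purpose is to prove the theorem of \cite{gu} without this machinery.

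Uniformity of the constant is part of that theorem, so we fix the quantities on which it may depend. Let $\| \cdot \|_{C^m}$ denote the largest supremum norm of a partial derivative of order at most $m$, including order zero. We assume that
\begin{equation}
\|\rho\|_{C^{d+4}(B_1)} \leq C_\rho, \qquad \|\Phi\|_{C^{d+4}(B_1)} \leq C_\Phi, \qquad \|a\|_{C^{d+2}(B_1)} \leq C_a, \label{upper}
\end{equation}
and that
\begin{equation}
|\partial_i \rho(x)| \geq 1/C_\rho' \qquad \text{for all } x \in B_1 \text{ and } i = 1,\ldots,2d. \label{lower}
\end{equation}
A constant is \emph{admissible} if it depends only on $d$, $C_\rho$, $C_\rho'$, $C_\Phi$, $C_a$, and the number $c$ in \eqref{hyp} below. We write $X \lesssim Y$ if $X \leq CY$ with $C$ admissible. For a partition of $\{1,\ldots,2d\}$ into two sets $S, S'$ of size $d$, define the $(d+1) \times (d+1)$ determinant
\begin{equation}
D_{S,S'}(x;\tilde\tau,\tau) := \det \begin{bmatrix}
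\big(\partial_i \rho(x)\big)_{i \in S} & \big( \tilde\tau \, \partial^2_{ij} \Phi(x) + \tau \, \partial^2_{ij} \rho(x) \big)_{i \in S, \, j \in S'} \\[4pt]
0 & \big(\partial_j \rho(x)\big)_{j \in S'}
\end{bmatrix}, \label{det}
\end{equation}
in which $i$ indexes rows and $j$ indexes columns.

\begin{theorem} \label{mainthm}
Assume \eqref{upper} and \eqref{lower}, and let $c > 0$. Suppose that to each $x \in B_1$ and each unit vector $(\tilde\tau,\tau) \in \R^2$ there corresponds a partition $S,S'$ with
\begin{equation}
|D_{S,S'}(x;\tilde\tau,\tau)| \geq c. \label{hyp}
\end{equation}
Then for every real $\lambda \neq 0$ and all $f_1,\ldots,f_{2d} \in L^2(\R)$,
\begin{equation}
|I_\lambda(f_1,\ldots,f_{2d})| \lesssim |\lambda|^{-\frac{d-1}{2}} \prod_{j=1}^{2d} \|f_j\|_2. \label{result}
\end{equation}
\end{theorem}

Theorem 1 of \cite{gu} has the same hypotheses \eqref{lower} and \eqref{hyp} and the same conclusion. In place of \eqref{upper} it assumes bounds on $2d+3$ derivatives of $\rho$ and $2d+2$ derivatives of $\Phi$ and $a$, and it requires $|\lambda|^{-1/2} \leq \min\{b_1 - b_0, 1\}$. Since $d + 4 \leq 2d+2$, it is contained in the statement above.

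The idea of the proof is to write $\delta(\rho) = \frac{1}{2\pi} \int e^{i \tau \rho} d\tau$ and to split the integral into the range $|\tau| \lesssim |\lambda|$ and the dyadic ranges beyond it. In a range of size $\mu$ we put $\tau = \mu(s+t)$ and average over $t$. The total phase becomes $\mu$ times
\[ (\lambda/\mu) \Phi(x) + (s+t) \rho(x). \]
If $s$ is grouped with the variables in $S$ and $t$ with those in $S'$, the mixed Hessian of this function is exactly the matrix in \eqref{det}. H\"{o}rmander's estimate in dimension $d+1$ therefore gains $\mu^{-(d+1)/2}$, while the substitution costs a factor $\mu$. The product $\mu^{-(d-1)/2}$ is summable over $\mu = 2^k |\lambda|$, $k \geq 0$.

The tools are classical. Lemma \ref{hlemma} below is H\"{o}rmander's theorem \cite{hormander} combined with a partition of unity; we include the usual proof in order to track the constant. Decomposing $\delta(\rho)$ dyadically and applying H\"{o}rmander's theorem in one more dimension is the standard way to prove $L^2$ smoothing for Radon transforms with nonvanishing rotational curvature. See Stein \cite[Chapter XI, \S 3]{stein} and Stein and Shakarchi \cite[Chapter 8, \S 7]{ss}, where the two extra variables enter through their product. The local choice of partition is already in \cite{gu}, and Greenleaf, Iosevich, and Taylor \cite{git} combine microlocally chosen partitions with $L^2$ bounds for Fourier integral operators in their work on configuration sets. What we add is the observation that the Radon transform argument, run with the sum $s+t$, absorbs the factor $e^{i\lambda\Phi}$ and requires precisely \eqref{hyp}.

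Section \ref{decompsec} gives the decomposition of $d\sigma$, Section \ref{spsec} proves the oscillatory integral estimate, and Section \ref{proofsec} combines the two.

\section{A frequency decomposition of surface measure}
\label{decompsec}

Fix $\beta \in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$ and $\eta \in C_c^\infty((-1,1))$ with $\int \eta = 1$. Let $\mu_k := 2^k |\lambda|$ for $k \geq 0$, and set
\[ \chi_0(s) := \beta(s), \qquad \chi_k(s) := \beta(s) - \beta(2s) \quad (k \geq 1). \]
Then $\sum_{k=0}^m \chi_k(\tau/\mu_k) = \beta(\tau/\mu_m)$, and $\chi_k$ vanishes on $[-1/2,1/2]$ when $k \geq 1$.

By \eqref{lower}, $\rho$ is strictly monotone in each variable. For every $i$, each level set of $\rho$ is therefore a graph over an open subset of the hyperplane $\{x_i = 0\}$, and its surface measure is
\begin{equation}
d\sigma = \frac{|\nabla \rho|}{|\partial_i \rho|} \prod_{j \neq i} dx_j. \label{graph}
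\end{equation}

\begin{lemma} \label{decomplemma}
For every continuous function $G$ with compact support in $B_1$,
\[ \int_M G \, d\sigma = \sum_{k=0}^\infty \frac{\mu_k}{2\pi} \int_{B_1 \times \R^2} e^{i \mu_k (s+t) \rho(x)} \chi_k(s+t) \eta(t) |\nabla \rho(x)| G(x) \, dx \, ds \, dt. \]
\end{lemma}

\begin{proof}
Let $P(r) := \frac{1}{2\pi} \int e^{i s r} \beta(s) \, ds$. This is a Schwartz function with $\int P = \beta(0) = 1$. In the $k$th term, replace the variable $s$ by $\tau = \mu_k(s+t)$ and integrate out $t$. The sum of the terms with $k \leq m$ then telescopes to
\[ \int_{B_1} \mu_m P(\mu_m \rho(x)) |\nabla \rho(x)| G(x) \, dx = \int_\R \mu_m P(\mu_m r) h(r) \, dr. \]
Here we have passed to the coordinates $(r,x_2,\ldots,x_{2d})$ on $B_1$, where $r = \rho(x)$, and $h(r)$ is the integral of $G |\nabla \rho| / |\partial_1 \rho|$ with respect to $x_2,\ldots,x_{2d}$. This integrand, extended by zero, is continuous and compactly supported in the new coordinates, so $h$ is continuous and bounded. As $m \to \infty$, the right-hand side therefore tends to $h(0)$, which equals $\int_M G \, d\sigma$ by \eqref{graph}.
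\end{proof}

\section{Nonstationary Phase}
\label{spsec}

The only oscillatory estimate we need is the following form of H\"{o}rmander's theorem, in which the grouping of the variables may vary from point to point.

\begin{lemma} \label{hlemma}
Let $K \geq 1$ and let $\Omega \subset \R^{2n}$ be a product of open intervals of length at most $K$. Let $\Psi \in C^\infty(\Omega)$ be real-valued and let $A \in C_c^\infty(\Omega)$, with
\[ \|\Psi\|_{C^{n+3}(\Omega)} \leq K, \qquad \|A\|_{C^{n+1}(\Omega)} \leq K. \]
Suppose that at each point of $\supp A$ the $2n$ coordinates can be divided into two groups $u, v \in \R^n$ so that the matrix $H := (\partial_{u_i} \partial_{v_j} \Psi)_{i,j}$ satisfies $|\det H| \geq 1/K$ at that point. Then for all $\mu > 0$ and $f_1,\ldots,f_{2n} \in L^2(\R)$,
\begin{equation}
\left| \int_\Omega e^{i \mu \Psi(z)} A(z) \prod_{j=1}^{2n} f_j(z_j) \, dz \right| \leq C \mu^{-\frac{n}{2}} \prod_{j=1}^{2n} \|f_j\|_2, \label{hest}
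\end{equation}
where $C$ depends only on $n$ and $K$.
\end{lemma}

\begin{proof}
In this proof the positive constants $C$, $\kappa$, and $\delta$ depend only on $n$ and $K$. By Cramer's rule, there is a $\kappa$ such that every $n \times n$ matrix $H_0$ with entries bounded by $K$ and $|\det H_0| \geq 1/K$ satisfies $|H_0 w| \geq 2\kappa |w|$ for all $w \in \R^n$. Since $\Omega$ is convex and the third derivatives of $\Psi$ are bounded, there is a $\delta$ such that, for every grouping, $\|H(z) - H(z')\| \leq \kappa$ in operator norm whenever $z,z' \in \Omega$ lie in a common cube of side $2\delta$.

Fix $\theta \in C_c^\infty((-1,1)^{2n})$ whose integer translates sum to $1$, and split $A$ into the pieces $A(z) \theta(\delta^{-1} z - \nu)$, $\nu \in \Z^{2n}$. At most $C$ pieces are nonzero and each has $C^{n+1}$ norm at most $C$. It suffices to treat one nonzero piece, which we again call $A$. It has compact support in the intersection of $\Omega$ with an open cube of side $2\delta$. Choose a point $z_0 \in \supp A$ and the grouping $(u,v)$ provided at $z_0$, and write this intersection as a product $U \times V$ of boxes in $\R^n$. For $u \in U$ and $v,v' \in V$, integrating $H$ along the segment from $(u,v')$ to $(u,v)$ gives
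\begin{equation}
|\nabla_u \Psi(u,v) - \nabla_u \Psi(u,v')| \geq |H(z_0)(v-v')| - \kappa |v - v'| \geq \kappa |v-v'|. \label{separation}
\end{equation}

Define $Tg(u) := \int_V e^{i \mu \Psi(u,v)} A(u,v) g(v) \, dv$. The integral in \eqref{hest} equals $\int_U f \, Tg \, du$, where $f(u)$ and $g(v)$ are the products of the $f_j$ over the two groups. Since $\|f\|_2 \|g\|_2 = \prod_j \|f_j\|_2$, it is enough to show that $\|Tg\|_2^2 \leq C \mu^{-n} \|g\|_2^2$. We have $\|Tg\|_2^2 = \iint L(v,v') g(v) \overline{g(v')} \, dv \, dv'$, where
\[ L(v,v') := \int_U e^{i \mu (\Psi(u,v) - \Psi(u,v'))} A(u,v) \overline{A(u,v')} \, du. \]
For $v \neq v'$, let $\phi(u) := (\Psi(u,v) - \Psi(u,v'))/|v-v'|$ and $R := \mu |v-v'|$. Then $|\nabla \phi| \geq \kappa$ by \eqref{separation}, and $\|\phi\|_{C^{n+2}(U)} \leq C$ by the Mean Value Theorem in $v$. Applying the identity
\[ \int_U e^{i R \phi} \psi \, du = \frac{i}{R} \int_U e^{i R \phi} \operatorname{div} \left( \frac{\psi \nabla \phi}{|\nabla \phi|^2} \right) du, \qquad \psi \in C_c^\infty(U), \]
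$n+1$ times uses at most $n+1$ derivatives of $A$ and $n+2$ derivatives of $\phi$, and yields $|L(v,v')| \leq C R^{-n-1}$. Trivially $|L| \leq C$ as well. Hence
\[ \|Tg\|_2^2 \leq C \iint \frac{|g(v)|^2 + |g(v')|^2}{(1 + \mu |v-v'|)^{n+1}} \, dv \, dv' \leq C \mu^{-n} \|g\|_2^2. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
\label{proofsec}

\subsection{Reduction to continuous functions}

Integrating \eqref{lower} along a coordinate axis and using $|\rho| \leq C_\rho$ shows that $b_1 \leq C_\rho C_\rho'$, so the size of $B_1$ is bounded by an admissible constant. By Cauchy--Schwarz,
\[ \int_M \prod_{j=1}^{2d} |f_j(x_j)| \, d\sigma \leq \bigg( \int_M |f_1(x_1)|^2 d\sigma \bigg)^{\frac12} \bigg( \int_M \prod_{j=2}^{2d} |f_j(x_j)|^2 d\sigma \bigg)^{\frac12} \lesssim \prod_{j=1}^{2d} \|f_j\|_2, \]
where we used \eqref{graph} with $i=2$ in the first factor and with $i = 1$ in the second. Thus $I_\lambda$ is a well-defined, bounded multilinear form on $L^2(\R)^{2d}$, and by density it suffices to prove \eqref{result} for continuous $f_j$.

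\subsection{Main estimate}

Let $\epsilon_k := \lambda/\mu_k = \pm 2^{-k}$ and $\Omega := B_1 \times (-3,3)^2$. Lemma \ref{decomplemma}, applied to the integrand of \eqref{form}, gives
\begin{equation}
I_\lambda(f_1,\ldots,f_{2d}) = \sum_{k=0}^\infty \frac{\mu_k}{2\pi} \int_\Omega e^{i \mu_k \Psi_k(x,s,t)} A_k(x,s,t) \prod_{j=1}^{2d} f_j(x_j) \, dx \, ds \, dt, \label{series}
\end{equation}
where
\[ \Psi_k := \epsilon_k \Phi(x) + (s+t) \rho(x), \qquad A_k := a(x) |\nabla \rho(x)| \chi_k(s+t) \eta(t). \]
We check the hypotheses of Lemma \ref{hlemma} with $n = d+1$. Each $A_k$ belongs to $C_c^\infty(\Omega)$. By \eqref{upper} and \eqref{lower}, $\|\Psi_k\|_{C^{d+4}(\Omega)} \lesssim 1$ and $\|A_k\|_{C^{d+2}(\Omega)} \lesssim 1$, uniformly in $k$.

Given a partition $S,S'$, group the variables as $u := ((x_i)_{i \in S}, s)$ and $v := (t, (x_j)_{j \in S'})$. Then
\[ (\partial_{u_p} \partial_{v_q} \Psi_k)_{p,q} = \begin{bmatrix}
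(\partial_i \rho)_{i \in S} & \big( \epsilon_k \partial^2_{ij} \Phi + (s+t) \partial^2_{ij} \rho \big)_{i \in S, \, j \in S'} \\[4pt]
0 & (\partial_j \rho)_{j \in S'}
\end{bmatrix}, \]
whose determinant is $D_{S,S'}(x;\epsilon_k,s+t)$. Now $D_{S,S'}$ is homogeneous of degree $d-1$ in $(\tilde\tau,\tau)$, because multiplying this pair by $r > 0$ has the same effect on \eqref{det} as multiplying the first $d$ rows by $r$ and dividing the first column by $r$. Moreover, the vector $(\epsilon_k,s+t)$ has length at least $1/2$ on $\supp A_k$: if $k = 0$ then $|\epsilon_k| = 1$, and if $k \geq 1$ then $|s+t| \geq 1/2$ there. So at each point of $\supp A_k$, the hypothesis \eqref{hyp} supplies a partition with
\[ |D_{S,S'}(x;\epsilon_k,s+t)| \geq 2^{1-d} c. \]

Lemma \ref{hlemma} therefore applies to every integral in \eqref{series} with a single admissible $K$, the functions of $s$ and of $t$ both being the indicator function of $(-3,3)$. Since $d \geq 2$, we conclude that
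\[ |I_\lambda(f_1,\ldots,f_{2d})| \lesssim \sum_{k=0}^\infty (2^k |\lambda|)^{1 - \frac{d+1}{2}} \prod_{j=1}^{2d} \|f_j\|_2 \lesssim |\lambda|^{-\frac{d-1}{2}} \prod_{j=1}^{2d} \|f_j\|_2, \]
which is \eqref{result}. \qed

\end{document}
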